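\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}

\title{Nonlinear consensus on networks:\\ optimal effective resistance criteria for stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of equilibria of nonlinear consensus dynamics when several edges are destabilising. Each such edge carries a load, the product of its weight and an effective resistance, and a total load below one is known to imply stability. We show that it is enough for the load across each bond of the stabilising network to be below one, and that this threshold is optimal for every network and every choice of loads. This follows from a sharp majorization theorem, proved with random spanning forests. We also determine how far a comparison of resistances in the stabilising and destabilising networks is from deciding stability. For resistances between nodes the exact loss is a rank, which can be $n-1$ on $n$ nodes. For resistances between sets of nodes the worst loss is $2\ln n+O(1)$. Finally, a nonlinear form of the bond criterion covers degenerate equilibria and estimates their basins of attraction.
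\end{abstract}

\section{Introduction}

Models of opinion formation, synchronisation and power transmission often consist of units that react to the differences between their own state and those of their neighbours. When the reaction is nonlinear there can be many equilibria, and at a given one some edges damp perturbations while others amplify them. It is then natural to ask which features of the network decide the competition between the two kinds of edges.

Effective resistance is one such feature. For linear dynamics, Zelazo and B\"urger \cite{ZB} found the exact threshold for one destabilising edge, and for several when no two lie on a common cycle. Resistance criteria for nonlinear systems were obtained by Devriendt and Lambiotte \cite{DL} and, for general couplings, by Homs-Dones, Devriendt and Lambiotte \cite{HDL}. Sclosa \cite{Sclosa} showed that, for an analytic coupling, nonlinear stability can be checked block by block. There are also necessary and sufficient conditions for linear stability, which use a full matrix of port resistances \cite{Chen} or conductances computed in the signed network itself \cite{Song}. Our subject is the scalar criteria of \cite{ZB,HDL}. These use only resistances of networks with positive weights, and they leave a gap once two destabilising edges share a cycle.

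The setting is that of \cite{HDL}. Let $\G=(\V,\E)$ be a connected simple network on $n\ge2$ nodes, let $f_{ij}=f_{ji}$ be odd, continuously differentiable functions, and consider
\begin{equation}
\dot x_i=\sum_{j\sim i}f_{ij}(x_i-x_j),\qquad i\in\V. \tag{\#}\label{sys}
\end{equation}
Given an equilibrium $\x^\star$, we give the edge $e=\{i,j\}$ the weight $w_e=|f_{ij}'(x_i^\star-x_j^\star)|$. The edges with positive derivative form the destabilising network $\G^+=(\V,\E^+)$, and those with negative derivative form the stabilising network $\G^-=(\V,\E^-)$. Write $r^\pm$ for effective resistance in $\G^\pm$, and call
\[
t_e=w_e\,r^-_e
\]
the \emph{load} of $e\in\E^+$. The criteria of \cite[Theorem 3.10, Proposition 3.12, Theorem 3.14]{HDL} say that $\x^\star$ is stable if $\sum_et_e<1$, and unstable if some $t_e>1$ or, more generally, if $r^-_{ij}>r^+_{ij}$ for some pair of nodes. That paper asks for better stability conditions, and suggests that the last test may be tight on certain networks.

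We prove four results. Firstly, the sum over all of $\E^+$ can be replaced by the sum over the edges that cross one bond of $\G^-$, and no larger threshold is valid on any network (Corollary \ref{cor:bond}). This is a case of Theorem \ref{thm:main}, which gives the exact supremum of every symmetric convex function of the relevant spectrum. If only $\G^+$ and the loads are known, we find the optimal instability threshold as well (Theorem \ref{thm:range}). Secondly, we compute the exact loss of the test $r^-_{ij}>r^+_{ij}$ on every network, and characterise the networks on which it is always tight (Theorem \ref{thm:pairs}). Thirdly, one might hope that comparing resistances between \emph{sets} of nodes decides stability up to an absolute constant. We show that this is false, and that the worst loss is $2\ln n+O(1)$ (Theorem \ref{thm:sets}). Fourthly, we extend the bond criterion to situations in which the linearisation gives no information (Theorem \ref{thm:nonlinear}).

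Several of the ideas have antecedents elsewhere. When $\G^-$ is a tree, the bond criterion is a canonical path bound of the kind introduced by Diaconis and Stroock \cite{DS}. Our random forests are determinantal measures in the sense of Lyons \cite{Lyons}. Resistances between sets estimate the spectral gap of a single Laplacian up to a constant \cite{MWW,Schild}. Maz'ya \cite{Mazya} uses capacities of pairs of sets to characterise bounds of an $L^q$ difference seminorm by the $L^p$ norm of the gradient when $q>p$, and points out that the case $q=p$ is special. Theorem \ref{thm:sets} measures the loss in the discrete case $q=p=2$, and uses his reduction to one dimension by level sets. A nonlinear effective resistance was used by Chen, Zelazo, Wang and Shen \cite{CZWS} to prove convergence when one destabilising edge is added to a network.

\section{Mathematical preliminaries}

We fix an orientation of each pair of nodes $e=\{i,j\}$ and write $\bb_e=\mathbf e_i-\mathbf e_j$ and $\Delta_e\x=x_i-x_j$. A weighted network has Laplacian $L=\sum_ew_e\bb_e\bb_e^\top$. The \emph{effective resistance} between disjoint non-empty sets $A,B\subset\V$ is defined by
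\begin{equation}\label{eq:dirichlet}
1/r(A,B)=\min\{\x^\top L\x:\ \x=1\text{ on }A,\ \x=0\text{ on }B\}.
\end{equation}
It is also the least energy of a unit flow from $A$ to $B$. We put $r_e=r_{ij}=r(\{i\},\{j\})$, which equals $\bb_e^\top L^\dagger\bb_e$ when $i$ and $j$ are in the same component.

The mean state is conserved by \eqref{sys}, so stability always refers to the space $X=\langle\one\rangle^\perp$. The Jacobian at $\x^\star$ is $J=L^+-L^-$, where $L^\pm$ is the Laplacian of $\G^\pm$. If $\G^-$ is disconnected then $\x^\star$ is not linearly stable \cite[Proposition 3.6]{HDL}. Until Section \ref{sec:nonlinear} we therefore assume that $\G^-$ is connected, and also that $\E^+\neq\emptyset$. Define
\[
\ba_e=(L^-|_X)^{-1/2}\bb_e,\qquad M=\sum_{e\in\E^+}w_e\ba_e\ba_e^\top .
\]
Then $\|\ba_e\|^2=r_e^-$, and $\sum_{h\in\E^-}w_h\ba_h\ba_h^\top$ is the identity on $X$. Let $\mu_1\ge\dots\ge\mu_{n-1}\ge0$ be the eigenvalues of $M$ on $X$. We have
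\begin{equation}\label{eq:mu}
\mu_1=\max_{\x\notin\langle\one\rangle}\frac{\x^\top L^+\x}{\x^\top L^-\x},\qquad \sum_k\mu_k=\sum_{e\in\E^+}t_e .
\end{equation}
As $J|_X$ is congruent to $M-I$, its eigenvalues have the signs of the numbers $\mu_k-1$. In particular $\x^\star$ is linearly stable if $\mu_1<1$ and unstable if $\mu_1>1$.

\begin{remark}\label{rem:realise}
Every choice of signs and weights occurs in \eqref{sys}: take $f_e(y)=\pm w_ey$ and $\x^\star=\mathbf 0$. It even occurs with one odd polynomial on all edges. Indeed, choose $\x^\star$ with the numbers $|\Delta_e\x^\star|$ distinct and non-zero, and interpolate the value $0$ and the derivative $\pm w_e$ at them. Moreover, the weights on $\E^-$ and the loads on $\E^+$ can be prescribed independently, by setting $w_e=t_e/r_e^-$.
\end{remark}

A vector is \emph{majorized} by another if their entries have the same sum and, for each $k$, its $k$ largest entries sum to at most those of the other. Symmetric convex functions are monotone for this order. We will use three further facts.

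\begin{enumerate}
\item[(F1)] Let $E$ be finite and let $H\subset\mathbb R^E$ be a subspace of dimension $m$. Write an orthonormal basis of $H$ as the rows of a matrix. The squares of its $m\times m$ minors form a probability measure $\mathbb P^H$ on the $m$-element subsets of $E$. If $H'\subset H$, then $\mathbb P^{H'}$ and $\mathbb P^H$ have a coupling in which the first set is contained in the second \cite{Lyons}; see also \cite[Section 2.4]{Lyons2}.
\item[(F2)] A non-negative vector on the edges of a graph is a convex combination of indicator vectors of forests if and only if its sum over the edges inside $S$ is at most $|S|-1$ for every non-empty set of nodes $S$ \cite{Edmonds}.
\item[(F3)] An equilibrium of the gradient system $\dot\x=-\nabla U(\x)$, with $U$ real analytic, is stable if and only if it is a local minimum of $U$ \cite{AK}.
\end{enumerate}

\section{Stability of equilibrium points}

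\subsection{Loads across bonds}

Call a partition $\cP$ of $\V$ \emph{connected} if each part induces a connected subnetwork of $\G^-$. A \emph{bond} is a connected partition into two parts, and we name it by either of its sides. An edge \emph{crosses} $\cP$ if its ends lie in different parts. Let $t(\cP)$ be the total load of the edges of $\E^+$ that cross $\cP$, and set
\[
\beta_k=\max\{t(\cP):\ \cP\text{ is a connected partition with }k+1\text{ parts}\}.
\]
A \emph{hierarchy} is a sequence $\cP_0,\dots,\cP_{n-1}$ of connected partitions in which $\cP_k$ has $k+1$ parts and refines $\cP_{k-1}$. Its \emph{load vector} $\tau$ has entries $\tau_k=t(\cP_k)-t(\cP_{k-1})$. Every connected partition belongs to a hierarchy. To see this, extend spanning trees of the parts to a spanning tree of $\G^-$, and delete its edges one at a time, starting with those between parts.

We begin by associating a random partition with each subspace $Y\subset X$. The map $\y\mapsto(\sqrt{w_h}\,\y^\top\ba_h)_{h\in\E^-}$ is an isometry from $X$ into $\mathbb R^{\E^-}$. Let $F_Y\subset\E^-$ be the random set that (F1) attaches to the image of $Y$, and let $\Pi_Y$ be the orthogonal projection onto $Y$.

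\begin{lemma}\label{lem:forest}
If $Y$ has codimension $k$ in $X$, then $(\V,F_Y)$ is a forest with $k+1$ components. For every pair $e=\{i,j\}$,
\[
\mathbb P(i\text{ and }j\text{ lie in the same component})\le\frac{\|\Pi_Y\ba_e\|^2}{\|\ba_e\|^2}.
\]
\end{lemma}

\begin{proof}
Let $m=n-1-k$. The case $m=0$ is trivial, so let $m\ge1$. Put $\ba=\ba_e/\|\ba_e\|$ and $\gamma=\|\Pi_Y\ba\|$, and choose an orthonormal basis $\y_1,\dots,\y_m$ of $Y$ with $\Pi_Y\ba=\gamma\y_1$. For $F\subset\E^-$ with $|F|=m$ and $\z\in X$, let $D_F(\z)$ be the determinant whose rows are the images of $\z,\y_2,\dots,\y_m$ under the isometry, restricted to $F$. Then $\mathbb P(F_Y=F)=D_F(\y_1)^2$. This vanishes unless the vectors $\ba_h$, $h\in F$, are independent, that is, unless $F$ is a forest. A forest with $m$ edges has $k+1$ components.

Suppose that $F$ connects $i$ and $j$. Then $\ba$ is a linear combination of the $\ba_h$, $h\in F$. The vectors $\y_1-\gamma\ba,\y_2,\dots,\y_m$ are all orthogonal to $\ba$, so the columns of $D_F(\y_1-\gamma\ba)$ are dependent. Hence $D_F(\y_1)=\gamma D_F(\ba)$, and the probability in question is at most $\gamma^2\sum_FD_F(\ba)^2$. Since $\ba,\y_2,\dots,\y_m$ are orthonormal, the last sum is $1$ by the Cauchy--Binet formula.
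\end{proof}

\begin{theorem}\label{thm:main}
Fix the edge sets $\E^+$ and $\E^-$ and positive loads $t$, and consider all weights that have these loads.
\begin{enumerate}
\item[(i)] The vector $\mu=(\mu_1,\dots,\mu_{n-1})$ is always majorized by a convex combination of load vectors of hierarchies.
\item[(ii)] The load vector of every hierarchy, sorted in decreasing order, is a limit of such vectors $\mu$.
\end{enumerate}
Consequently $\sup\Theta(\mu)=\max_\tau\Theta(\tau)$ for every symmetric convex function $\Theta$ on $\mathbb R^{n-1}$, and
\begin{equation}\label{eq:kyfan}
\sup\,(\mu_1+\dots+\mu_k)=\beta_k,\qquad 1\le k\le n-1 .
\end{equation}
\end{theorem}

\begin{proof}
(i) Fix an orthonormal eigenbasis of $M$, and let $Y_k$ be spanned by the eigenvectors for $\mu_{k+1},\dots,\mu_{n-1}$. By (F1), applied successively, we can couple the forests so that $F_{Y_0}\supset F_{Y_1}\supset\dots\supset F_{Y_{n-1}}$. Their components form a random hierarchy $(\cP_k)$, with load vector $\tau$. By Lemma \ref{lem:forest},
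\[
\sum_{l>k}\mu_l=\sum_{e\in\E^+}t_e\frac{\|\Pi_{Y_k}\ba_e\|^2}{\|\ba_e\|^2}\ \ge\ \sum_{e\in\E^+}t_e-\mathbb E\,t(\cP_k).
\]
Together with \eqref{eq:mu} this gives
\begin{equation}\label{eq:partial}
\mu_1+\dots+\mu_k\le\mathbb E\,t(\cP_k)=\mathbb E\tau_1+\dots+\mathbb E\tau_k,
\end{equation}
with equality for $k=n-1$. So $\mu$ is majorized by $\mathbb E\tau$.

(ii) Given a hierarchy, let the level $\ell(e)$ of a pair be the first $k$ for which $e$ crosses $\cP_k$. The part that is split at step $k$ is connected, so the number $m_k$ of edges of $\E^-$ of level $k$ is positive. Choose one of them, $h_k$. By downward induction on $k$, the edges $h_l$ with $l>k$ form a forest whose components are the parts of $\cP_k$. Thus the $h_k$ form a spanning tree. The tree path between the ends of a pair of level $k$ uses $h_k$, and otherwise only edges of higher level.

Give $h\in\E^-$ the weight $K^{2\ell(h)}$, and use the coordinates $z_k=K^k\Delta_{h_k}\x$ on $X$. For every pair $e$,
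\[
K^{\ell(e)}\Delta_e\x=\pm z_{\ell(e)}+O(\|\z\|/K).
\]
As $K\to\infty$, the form $\x^\top L^-\x$ therefore tends to the positive definite form $\sum_km_kz_k^2$. Since $r_e^-$ is the maximum of $(\Delta_e\x)^2/\x^\top L^-\x$, it follows that $K^{2\ell(e)}r^-_e\to1/m_{\ell(e)}$. Hence
\[
\x^\top L^+\x=\sum_{e\in\E^+}t_e\frac{(\Delta_e\x)^2}{r_e^-}\longrightarrow\sum_k\tau_km_kz_k^2 .
\]
The eigenvalues of the second form relative to the first converge to the $\tau_k$.

The statement about $\Theta$ follows from (i), (ii) and Jensen's inequality. In \eqref{eq:kyfan}, the upper bound follows from \eqref{eq:partial}. For the lower bound apply (ii) to a hierarchy containing a partition that attains $\beta_k$.
\end{proof}

With Remark \ref{rem:realise} we obtain the following criterion.

\begin{corollary}\label{cor:bond}
An equilibrium $\x^\star$ of \eqref{sys} is linearly stable if, for every bond $S$ of $\G^-$,
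\[
\sum_{\substack{\{i,j\}\in\E^+\\ i\in S,\ j\notin S}}f'_{ij}(x_i^\star-x_j^\star)\,r^-_{ij}<1 .
\]
If one of these sums exceeds $1$, then some system \eqref{sys} on $\G$ has an unstable equilibrium with the same $\E^+$, the same $\E^-$ and the same loads. Furthermore, if $\beta_k<k$ then $J|_X$ has fewer than $k$ non-negative eigenvalues.
\end{corollary}

\subsection{The range allowed by the loads}

We now suppose that nothing is known about $\G^-$ except the loads it produces. Let $W$ be the set of nodes incident to $\E^+$, and define
\[
\underline\mu=\max_{S\subset W,\ |S|\ge2}\ \frac1{|S|-1}\sum_{e\in\E^+,\ e\subset S}t_e,\qquad
\overline\mu=\max_{S\subset W}\ \sum_{e\in\E^+,\ |e\cap S|=1}t_e .
\]
These are the fractional arboricity and the maximum cut of the loads. They replace the bounds $\max_et_e$ and $\sum_et_e$ of \cite{HDL}, and neither can be improved.

\begin{theorem}\label{thm:range}
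We always have $\underline\mu\le\mu_1\le\overline\mu$. Conversely, fix $\E^+$ and positive loads, and let $\G^-$ be the complete graph on $W$ with every edge subdivided once. Then the values of $\mu_1$ over all weights with these loads form an interval with endpoints $\underline\mu$ and $\overline\mu$.
\end{theorem}

\begin{proof}
The terms of $M$ with $e\subset S$ add up to a matrix of rank at most $|S|-1$, norm at most $\mu_1$ and trace $\sum_{e\subset S}t_e$. This gives the lower bound. The upper bound holds because $\beta_1\le\overline\mu$.

In the subdivided complete graph every cut of $W$ extends to a bond, by putting each new node on the side of one of its neighbours. So $\sup\mu_1=\overline\mu$ by \eqref{eq:kyfan}.

Now let $\lambda>\underline\mu$, and extend $t$ by zero to all pairs in $W$. By (F2), $t/\underline\mu$ is bounded entrywise by a point of the spanning tree polytope of the complete graph on $W$. Mixing this point with the barycentre gives a point $p\ge t/\lambda$ in the relative interior. We use the maximum entropy construction of \cite{AGMOS}. As $p$ is in the relative interior, the function $s\mapsto\ln\sum_T\exp(s^\top\one_T)-s^\top p$, where $T$ runs over spanning trees, attains its minimum. At a minimiser, $p_e$ is the probability that $e$ belongs to the random spanning tree with edge weights $c_e=\exp s_e$. By Kirchhoff's theorem $p_e=c_er_e$, where $r_e$ is the resistance for these weights.

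Give both halves of the subdivided edge $e$ the weight $2c_e$. Then $r^-_e=r_e$, so $w_e=t_e/r_e\le\lambda c_e$ for $e\in\E^+$. The two halves contribute at least $c_e(\Delta_e\x)^2$ to $\x^\top L^-\x$, and therefore $\mu_1\le\lambda$. The values in between are attained by continuity.
\end{proof}

\subsection{Resistances between nodes}

Let $\rho=\max_{i\ne j}r^-_{ij}/r^+_{ij}$, so that the instability test of \cite{HDL} reads $\rho>1$. Let $\kappa$ be the largest number of edges in a forest of $\G^+$ all of whose edges cross the same bond of $\G^-$.

\begin{theorem}\label{thm:pairs}
We have $\rho\le\mu_1\le\kappa\rho$. For any fixed edge sets $\E^\pm$, the supremum of $\mu_1/\rho$ over the weights is $\kappa$. In particular, $\mu_1=\rho$ for all weights if and only if no cycle of $\G^+\cup\G^-$ contains two edges of $\E^+$.
\end{theorem}

\begin{proof}
If $\x$ attains \eqref{eq:dirichlet} in $\G^-$, then
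\begin{equation}\label{eq:test}
1/r^+(A,B)\le\x^\top L^+\x\le\mu_1/r^-(A,B).
\end{equation}
Taking singletons gives $\rho\le\mu_1$. Next, let $\partial S\subset\E^+$ consist of the edges crossing a bond $S$, and let $Q=((L^+)^\dagger)^{1/2}$. The matrix $\sum_{e\in\partial S}w_eQ\bb_e\bb_e^\top Q$ has norm at most $1$ and rank at most $\kappa$. Its trace $\sum_{e\in\partial S}w_er_e^+$ is therefore at most $\kappa$. So $t(S)\le\kappa\rho$, and $\mu_1\le\kappa\rho$ by \eqref{eq:kyfan}.

For sharpness, take a bond $S$ and a forest $F\subset\partial S$ with $\kappa$ edges. Give weight $1$ to $F$ and $\varepsilon$ to the rest of $\E^+$. Give weight $1$ to the $m$ edges of $\E^-$ that cross $S$, and $K$ to the others. A flow spread evenly over those $m$ edges shows that $r^-_{ij}\le1/m+O(1/K)$ for all pairs. Any two nodes are separated by a cut containing at most one edge of $F$, so $1/r^+_{ij}\le1+\varepsilon|\E^+|$. On the other hand, $\x=\one_S$ in \eqref{eq:mu} gives $\mu_1\ge\kappa/m$. Let $K\to\infty$ and $\varepsilon\to0$.

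Finally, $\kappa\ge2$ exactly when two edges $e,e'\in\E^+$ cross a common bond. This means that they lie in a common minimal cut-set of $\G^-\cup\{e,e'\}$. Equivalently, they lie on a common cycle of that network, since both conditions say that they belong to the same block. It remains to see that a cycle with more than two edges of $\E^+$ yields one with exactly two. Deleting these edges breaks the cycle into arcs. A shortest path of $\G^-$ between two different arcs splits the cycle into two cycles, each with at least one edge of $\E^+$. One of them has at least two, but fewer than before, and we repeat.
\end{proof}

Thus the networks treated in \cite{ZB} are the only ones on which the test is tight for all weights. The loss can be large. If $n\ge4$, $\G^+$ is the path $1,2,\dots,n$ and $\G^-$ is its complement, then the odd nodes form a bond and $\kappa=n-1$.

\subsection{Resistances between sets of nodes}

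The loss drops from linear to logarithmic when pairs of nodes are replaced by pairs of sets. Define
\[
\rho^*=\max_{A,B}\ \frac{r^-(A,B)}{r^+(A,B)},
\]
where $A$ and $B$ are disjoint and non-empty. We need a matrix inequality, which is proved in Appendix \ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
Let $R_1,\dots,R_N>0$, and put $R_{lm}=R_{ml}=R_l+\dots+R_m$ for $l\le m$. Then for all $\z\in\mathbb R^N$,
\[
\sum_{l,m}z_lz_m\frac{\sqrt{R_lR_m}}{R_{lm}}\le(2\ln N+7)\|\z\|^2 .
\]
\end{lemma}

\begin{theorem}\label{thm:sets}
If $q$ nodes are incident to $\E^+$, then
\[
\rho^*\le\mu_1\le(2\ln q+7)\,\rho^* .
\]
So $\x^\star$ is unstable if $\rho^*>1$, and linearly stable if $\rho^*<1/(2\ln q+7)$. The supremum of $\mu_1/\rho^*$ over all weighted networks with at most $n$ nodes is $2\ln n+O(1)$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{eq:test}. Let $w(A,B)$ be the total weight of the edges of $\E^+$ between $A$ and $B$. By \eqref{eq:dirichlet},
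\begin{equation}\label{eq:wAB}
w(A,B)\le1/r^+(A,B)\le\rho^*/r^-(A,B).
\end{equation}
Fix $\x$ with $\x^\top L^+\x>0$. Let $\xi_0<\dots<\xi_N$ be its values on the nodes incident to $\E^+$, so that $1\le N<q$, and put $g_l=\xi_l-\xi_{l-1}$. For $h\in\E^-$, let $\lambda_l(h)$ be the length of the part of $[\xi_{l-1},\xi_l]$ that lies between the values of $\x$ at the ends of $h$. Set
\[
\phi_l=\sum_{h\in\E^-}w_h|\Delta_h\x|\,\lambda_l(h),\qquad R_l=g_l^2/\phi_l .
\]
Here $\phi_l>0$ because $\G^-$ is connected. Also $\sum_l\lambda_l(h)\le|\Delta_h\x|$, so $\sum_l\phi_l\le\x^\top L^-\x$.

For $l\le m$ let $A_{lm}=\{i:x_i\ge\xi_m\}$ and $B_{lm}=\{i:x_i\le\xi_{l-1}\}$, and extend this notation symmetrically. Let $\psi$ be the continuous function that is $0$ below $\xi_{l-1}$, is $1$ above $\xi_m$, and increases linearly by $R_k/R_{lm}$ on $[\xi_{k-1},\xi_k]$ for $l\le k\le m$. For $v_i=\psi(x_i)$, the Cauchy--Schwarz inequality gives
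\[
(\Delta_h\bv)^2\le|\Delta_h\x|\sum_{k=l}^m\lambda_k(h)\Big(\frac{R_k}{g_kR_{lm}}\Big)^2 .
\]
Multiplying by $w_h$ and summing, we get $\bv^\top L^-\bv\le\sum_{k=l}^mR_k/R_{lm}^2=1/R_{lm}$. Hence $r^-(A_{lm},B_{lm})\ge R_{lm}$.

For $e\in\E^+$, the number $|\Delta_e\x|$ is a sum of consecutive gaps $g_l$. It includes both $g_l$ and $g_m$ exactly when $e$ joins $A_{lm}$ to $B_{lm}$. Expanding the squares and using \eqref{eq:wAB},
\[
\x^\top L^+\x=\sum_{l,m}g_lg_m\,w(A_{lm},B_{lm})\le\rho^*\sum_{l,m}\sqrt{\phi_l\phi_m}\,\frac{\sqrt{R_lR_m}}{R_{lm}} .
\]
Lemma \ref{lem:kernel} with $z_l=\sqrt{\phi_l}$ gives the upper bound. Networks that attain it up to an additive constant in the factor are constructed in Appendix \ref{app:example}.
\end{proof}

\subsection{Beyond linear stability}\label{sec:nonlinear}

We now make no assumption on the derivatives at $\x^\star$. Let $\cH$ be a connected spanning subnetwork of $\G$, which takes the place of $\G^-$ in the definition of bonds, and let $\delta\in(0,\infty]$. Consider continuous functions $\Lambda_h(s)\ge0$, for $h\in\cH$ and $|s|\le\delta$, such that
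\begin{equation}\label{eq:star}
\Lambda_h(\theta s)\le\theta\Lambda_h(s)\qquad(0\le\theta\le1).
\end{equation}
For a pair $e$ and $|s|\le\delta$, define the \emph{effective energy}
\[
C_e^\Lambda(s)=\min_{\bv}\sum_{h\in\cH}\Lambda_h(\Delta_h\bv).
\]
The minimum is over the vectors with $\Delta_e\bv=s$ whose entries all lie between those at the two ends of $e$. If $\Lambda_h(s)=w_hs^2$, then $C^\Lambda_e(s)=s^2/r_e$, with the resistance taken in $\cH$. The next lemma, proved in Appendix \ref{app:nonlinear}, therefore extends the bound $\mu_1\le\beta_1$.

\begin{lemma}\label{lem:nonlinear}
Let $t_e\ge0$ for $e\in\E\setminus\cH$, and let $\beta$ be the largest total of the $t_e$ across a bond of $\cH$. If $\max_iu_i-\min_iu_i\le\delta$, then
\[
\sum_{e\in\E\setminus\cH}t_e\,C^\Lambda_e(\Delta_e\bu)\le\beta\sum_{h\in\cH}\Lambda_h(\Delta_h\bu).
\]
\end{lemma}

For each edge of $\G$ put $y_e=\Delta_e\x^\star$ and
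\[
\eta_e(s)=f_e(y_e)-f_e(y_e+s),\qquad\Phi_e(s)=\int_0^s\eta_e,\qquad\Psi_e(s)=s\,\eta_e(s).
\]

\begin{theorem}\label{thm:nonlinear}
Let $\x^\star\in X$ be an equilibrium of \eqref{sys}, and suppose that $f_h$ is strictly decreasing on $\{y:|y-y_h|\le\delta\}$ for each $h\in\cH$. In (i) and (ii), let the numbers $t_e\ge0$ sum to less than $1$ across every bond of $\cH$.
\begin{enumerate}
\item[(i)] If $-\Phi_e(s)\le t_eC_e^\Phi(s)$ for all $e\notin\cH$ and $|s|\le\delta$, then $\x^\star$ is stable.
\item[(ii)] If $-\Psi_e(s)\le t_eC_e^\Psi(s)$ for all $e\notin\cH$ and $|s|\le\delta$, then $\x^\star$ is stable and attracts every $\x\in X$ with $\|\x-\x^\star\|\le\delta/\sqrt2$.
\item[(iii)] If $e$ is the only edge outside $\cH$ and the couplings are analytic, then $\x^\star$ is stable if and only if $\Phi_e+C_e^\Phi\ge0$ in a neighbourhood of $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
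For $h\in\cH$, the function $\eta_h$ is strictly increasing on $|s|\le\delta$ and vanishes at $0$. So $\Phi_h$ and $\Psi_h$ satisfy \eqref{eq:star} and are positive for $s\ne0$. Put $\bu=\x-\x^\star$. Since $\sum_ef_e(y_e)\bb_e=\mathbf 0$, the system reads $\dot\bu=-\sum_e\eta_e(\Delta_e\bu)\bb_e$. Hence
\[
\dot\bu=-\nabla U(\bu),\qquad U(\bu)=\sum_{e\in\E}\Phi_e(\Delta_e\bu),\qquad\frac12\frac{d}{dt}\|\bu\|^2=-\sum_{e\in\E}\Psi_e(\Delta_e\bu).
\]
If $\|\bu\|\le\delta/\sqrt2$, then $\max u_i-\min u_i\le\delta$ and Lemma \ref{lem:nonlinear} applies. In case (i) it gives $U(\bu)\ge(1-\beta)\sum_{h\in\cH}\Phi_h(\Delta_h\bu)$, which is positive for $\bu\in X\setminus\{\mathbf 0\}$. So $\mathbf 0$ is a strict local minimum of $U$, and is stable. In case (ii) the same argument with $\Psi$ shows that $\|\bu\|^2$ is a strict Lyapunov function on this ball.

For (iii), truncate a small $\bu$ to the range between its entries at the ends of $e$. This shrinks each $\Delta_h\bu$ towards $0$, so $U(\bu)\ge(\Phi_e+C_e^\Phi)(\Delta_e\bu)$. For each small $s$, equality holds at a vector in $X$ with $\Delta_e\bu=s$ and norm $O(|s|)$, namely a translate of the minimiser defining $C^\Phi_e(s)$. Thus $U$ has a local minimum at $\mathbf 0$ exactly when $\Phi_e+C_e^\Phi\ge0$ near $0$. Now apply (F3).
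\end{proof}

For analytic couplings, part (iii) decides the borderline case $t_e=1$ of \cite[Theorem 3.10]{HDL}.

\section{Applications to concrete networks}

\subsection{Paths with chords}

Let $\G^-$ be the path $1,\dots,n$ with unit weights, and let $\G^+$ consist of the chords $\{i,i+\ell\}$ with weight $w$, where $2\le\ell<n$. Each load is $\ell w$, and each bond is crossed by at most $\ell$ chords. By Corollary \ref{cor:bond}, and by taking $x_i=i$ in \eqref{eq:mu},
\[
\frac{n-\ell}{n-1}\,\ell^2w\le\mu_1\le\ell^2w .
\]
The criterion $\ell^2w<1$ is thus asymptotically exact as $n\to\infty$. The total load criterion requires $\ell(n-\ell)w<1$.

Now put $f_h(y)=-y^3$ on the path and $f_e(y)=wy^3$ on the chords. The Jacobian at consensus is zero, so no linear criterion applies. With $\cH$ the path we have $C_e^\Psi(s)=s^4/\ell^3$, and we may take $t_e=w\ell^3$ and $\delta=\infty$. By Theorem \ref{thm:nonlinear}, all orbits converge to consensus when $w\ell^4<1$. If $w\ell^4>(n-1)/(n-\ell)$, then $U$ is negative along the direction $u_i=i$, and consensus is unstable by (F3).

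\subsection{Cycles with chords}

If $\G^-$ is a cycle, a bond is obtained by deleting two of its edges. A chord that splits the cycle into arcs of resistance $R$ and $R'$ has load $w_eRR'/(R+R')$. Suppose that the chords cut off pairwise edge-disjoint arcs. Then at most two of them cross any bond. So the equilibrium is stable as soon as the two largest loads sum to less than $1$, however many chords there are.

\subsection{A wheel}\label{sec:wheel}

On a fixed network, the largest possible $\mu_1$ is a sum of loads. The smallest has no such description. Let $\G^-$ be a star with five leaves, and let $\G^+$ be a cyclically oriented $5$-cycle on the leaves, with all loads equal to $1$. The Gram matrix $\Gamma$ of the vectors $\ba_e$, $e\in\E^+$, and its diagonal part $D$ are both linear in the resistances of the spokes. We have $\mu_1\le\lambda$ if and only if $\lambda D-\Gamma$ is positive semi-definite. This condition is convex in those resistances and invariant under rotation, so by averaging $\mu_1$ is least when they are equal. Then $D^{-1}\Gamma$ is circulant with first row $(1,-\frac12,0,0,-\frac12)$, and
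\[
\min\mu_1=1+\cos(\pi/5)=(5+\sqrt5)/4 .
\]
This number is irrational. Hence the minimum cannot in general be written with maxima and minima of rational combinations of the loads.

\section{Conclusion}

For any placement of the stabilising and destabilising edges, the loads guarantee stability when they sum to less than one across every bond, and they fail to do so when one of these sums exceeds one. The same condition governs a nonlinear criterion. Comparing the resistances of $\G^+$ and $\G^-$ loses the factor $\kappa$ for pairs of nodes, and at worst $2\ln n+O(1)$ for pairs of sets.

These criteria are structural. Computing $\beta_1$ contains the maximum cut problem, so for a single numerical Jacobian an eigenvalue computation will usually be faster. Their advantage is that they apply to whole families of equilibria, and that the bond criterion needs only upper bounds on resistances. We have not treated the borderline case $\beta_1=1$ with several destabilising edges. Nor have we found the least value of $\mu_1$ for given loads on an arbitrary fixed $\G^-$; Section \ref{sec:wheel} shows that the answer must be of a different kind.

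\appendix

\section{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

For $s>0$ put $\sigma_l=sR_l$ and $\omega_l=\omega(\sigma_l)$, where $\omega(\sigma)=\max\{\sigma,\sqrt{\sigma/N}\}$. We have
\[
\frac{\sqrt{R_lR_m}}{R_{lm}}=\int_0^\infty\sqrt{\sigma_l\sigma_m}\,e^{-sR_{lm}}\frac{ds}s,\qquad
2z_lz_m\sqrt{\sigma_l\sigma_m}\le z_l^2\frac{\sigma_l}{\omega_l}\omega_m+z_m^2\frac{\sigma_m}{\omega_m}\omega_l .
\]
By symmetry it suffices to show, for each $l$, that
\begin{equation}\label{eq:schur}
\int_0^\infty\frac{\sigma_l}{\omega_l}\sum_m\omega_me^{-sR_{lm}}\frac{ds}s\le2\ln N+7 .
\end{equation}
Write $\omega_m=\sigma_m+(\omega_m-\sigma_m)$. As $\sigma_l/\omega_l\le1$, the second terms contribute at most
\[
\sum_m\int_0^\infty(\omega_m-\sigma_m)\frac{ds}s=N\int_0^{1/N}\big((N\sigma)^{-1/2}-1\big)\,d\sigma=1 .
\]
The sum $\sum_{m>l}\sigma_me^{-(\sigma_{l+1}+\dots+\sigma_m)}$ is a lower Riemann sum for $e^{-y}$ on part of $[0,\infty)$, so it is at most $1$. The same holds for $m<l$. Hence $\sum_m\sigma_me^{-sR_{lm}}\le e^{-\sigma_l}(\sigma_l+2)$, and the first terms contribute at most
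\[
\int_0^\infty\min\{1,\sqrt{N\sigma}\}\,e^{-\sigma}(\sigma+2)\frac{d\sigma}\sigma\le1+4+2\ln N+\frac2e .
\]
Here the $1$ comes from the term $\sigma$, and the other three come from the term $2$ on $(0,1/N)$, $(1/N,1)$ and $(1,\infty)$. This proves \eqref{eq:schur}. \qed

\section{Proof of sharpness in Theorem \ref{thm:sets}}\label{app:example}

The construction is a sparse discretisation of the kernel $|x-y|^{-3}$. Give each interval $I\subset[0,N]$ with integer ends and length $|I|=L\ge1$ the mass
\[
m_I=\frac2{L(L+1)(L+2)}=\frac1{L(L+1)}-\frac1{(L+1)(L+2)} .
\]
For such an interval $I_0$ of length $D$, summation by parts gives
\begin{equation}\label{eq:mass}
\sum_{I\supset I_0}m_I\le\sum_{L\ge D}\frac{2(L-D+1)}{L(L+1)(L+2)}=\sum_{L\ge D}\frac1{L(L+1)}=\frac1D .
\end{equation}
If $8^k\le L<8^{k+1}$, let $I'$ be the largest subinterval of $I$ whose ends are multiples of $4^k$. Then $|I'|\ge L-2(4^k-1)>0$. Since $4^k\le L^{2/3}$, we also have $|I'|^2\ge L^2(1-4L^{-1/3})$. For each $k$ with $8^k\le N$ there are at most $2N/4^k$ choices for the left end of $I'$, and at most $8\cdot2^k$ for its length. So there are at most $32N$ distinct intervals $I'$.

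Start with the path $0,1,\dots,N$, with unit weights, in $\G^-$. For each distinct $I'$, attach a new leaf to each of its two ends by an edge of $\G^-$ of weight $K$. Join these two leaves by an edge of $\G^+$ whose weight is the total mass of the intervals rounded to $I'$. The network has at most $65N+1$ nodes. Let $\pi$ fix the nodes of the path and send each leaf to its point of attachment. Taking $x_i=\pi(i)$ in \eqref{eq:mu}, we find
\[
\mu_1\ge\frac1N\sum_Im_I|I'|^2\ge\sum_{L=1}^N\frac{N-L+1}N\cdot\frac{2L\,(1-4L^{-1/3})}{(L+1)(L+2)}=2\ln N-O(1).
\]

It remains to bound $\rho^*$. As $\G^+$ is a matching, $1/r^+(A,B)=w(A,B)$. If $\pi(A)$ meets $\pi(B)$, then $r^-(A,B)\le2/K$. Otherwise, order the points of $\pi(A)\cup\pi(B)$. Let $I_1,\dots,I_p$ be the intervals between consecutive points of which one is in $\pi(A)$ and the other in $\pi(B)$. In the path, the resistance between $\pi(A)$ and $\pi(B)$ is $1/c$, where $c=\sum_j1/|I_j|$. Extending the optimal unit flow along the edges to the leaves gives $r^-(A,B)\le1/c+2/K$. The interval of any edge of $\G^+$ from $A$ to $B$ contains some $I_j$, so $w(A,B)\le c$ by \eqref{eq:mass}.

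For fixed $N$ we conclude that $\rho^*\le1+O(1/K)$. Choose $K$ so that $\rho^*\le1+1/N$, and take $N=\lfloor(n-1)/65\rfloor$. Then $\mu_1/\rho^*\ge2\ln n-O(1)$. \qed

\section{Proof of Lemma \ref{lem:nonlinear}}\label{app:nonlinear}

We first decompose a cut into bonds. Let $S$ be a non-empty proper subset of $\V$. For each component $Z$ of the subnetwork of $\cH$ induced on $S$, and each component $D$ of $\cH-Z$, put $T=\V\setminus D$. Every component of $\cH-Z$ is adjacent to $Z$, so $T$ is connected and is a side of a bond. The sum of the vectors $\one_T$ differs from $\one_S$ by a constant vector. The edges of $\cH$ that cross $T$ go from $Z$ to $D$, and hence from $S$ to its complement.

Applying this to the superlevel sets of $\bu$, we can write
\[
\bu=c\one+\sum_T\lambda_T\one_T,\qquad\lambda_T>0,
\]
where the $T$ are sides of bonds, possibly repeated. For each $h\in\cH$, every $\Delta_h\one_T$ is zero or has the sign of $\Delta_h\bu$. Thus $|\Delta_h\bu|$ is the sum of the $\lambda_T$ over the bonds that $h$ crosses. Define
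\[
\varphi_T=\sum_{h\in\cH\text{ crossing }T}\frac{\Lambda_h(\Delta_h\bu)}{|\Delta_h\bu|},\qquad\text{so that}\qquad\sum_T\lambda_T\varphi_T=\sum_{h\in\cH}\Lambda_h(\Delta_h\bu).
\]

Let $e=\{i,j\}$ with $s=u_i-u_j>0$; edges with $u_i=u_j$ contribute nothing. Let $\mathcal T_e$ consist of the $T$ that contain $i$ but not $j$. Then $\sigma=\sum_{T\in\mathcal T_e}\lambda_T\ge s$. The vector $\bv=(s/\sigma)\sum_{T\in\mathcal T_e}\lambda_T\one_T$ has $v_i=s$, $v_j=0$ and all entries in $[0,s]$. For each $h\in\cH$ with $\Delta_h\bu\neq0$ we have $\Delta_h\bv=\theta_h\Delta_h\bu$, where
\[
0\le\theta_h\le\frac1{|\Delta_h\bu|}\sum_{T\in\mathcal T_e\text{ crossed by }h}\lambda_T\le1 .
\]
For the other edges $\Delta_h\bv=0$. By \eqref{eq:star}, $C_e^\Lambda(\Delta_e\bu)\le\sum_{T\in\mathcal T_e}\lambda_T\varphi_T$. Multiply by $t_e$ and sum over $e$. If $T\in\mathcal T_e$ then $e$ crosses $T$, so each term $\lambda_T\varphi_T$ receives a total coefficient of at most $\beta$. \qed

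\end{document}
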